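\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Iwasawa-type formulas for $p$-adic Lie coverings]{Iwasawa-type asymptotic formulas for $p$-adic Lie coverings of graphs}
\author{Claude}
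\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kataoka proved that, in a possibly ramified $\Z_p^d$-covering of connected graphs, the $p$-adic valuation of the complexity is eventually a polynomial in $n$ and $p^n$.
We find the exact range of this formula.
For a uniform pro-$p$ group $\Gamma$ and any prime $\ell$, it holds for the $\ell$-adic valuation in all $\Gamma$-coverings if and only if $\Gamma$ is abelian.
For abelian $\Gamma$ and $\ell\neq p$, we describe the $\ell$-part of the Jacobian group of every finite layer, with no error term.
For every non-abelian $\Gamma$, we construct a covering for which even the leading coefficient does not exist.
We also give unramified counterexamples when $\ell\ne p$ or $\Gamma$ has a non-abelian solvable subgroup.
\end{abstract}

\maketitle

\section{Introduction}

In this paper graphs are finite and undirected, and they may have loops and multiple edges.
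The complexity $\kappa_X$ of a connected graph $X$ counts its spanning trees.
It is also the order of the Jacobian group $\Jac X$, and in the Iwasawa theory of graphs it takes the place of the class number.

Fix a prime $p$ and a uniform pro-$p$ group $\Gamma$ of dimension $d\ge1$.
The abelian examples are the groups $\Z_p^d$, and every compact $p$-adic Lie group has an open normal uniform subgroup.
A possibly ramified $\Gamma$-covering $X_\infty/X$ of connected graphs gives a tower
\[
X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots
\]
in which $X_n/X$ has Galois group $\Gamma/\Gamma^{p^n}$.
For a prime $\ell$, we ask whether there are rational numbers $\lambda_i,\mu_i,\nu$ such that
\begin{equation}\label{eq:Iw}
\ord_\ell(\kappa_{X_n})=\sum_{i=0}^{d-1}(\lambda_i n+\mu_i p^n)p^{(d-1-i)n}+\nu
\qquad (n\gg0).
\end{equation}
Kataoka \cite[Theorem 1.1]{Kat} proved that this is so whenever $\Gamma\simeq\Z_p^d$ and $\ell=p$.
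We answer the question for every pair $(\Gamma,\ell)$.
Our three theorems are stated in the next three subsections.

\subsection{Iwasawa-type asymptotic formula}

\begin{thm}\label{thm:1}
Let $\Gamma$ be a uniform pro-$p$ group of dimension $d\geq 1$ and let $\ell$ be any prime.
The following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma$ is abelian.
\item[(b)] Every possibly ramified $\Gamma$-covering of connected graphs satisfies \eqref{eq:Iw}.
\item[(c)] For every such covering, the sequence $p^{-dn}\ord_\ell(\kappa_{X_n})$ converges.
\end{itemize}
Moreover, if $\Gamma$ is non-abelian, then for any $C\ge1$ there is such a covering with
\[
\limsup_{n\to\infty}\frac{\ord_\ell(\kappa_{X_n})}{p^{dn}}>C\,\liminf_{n\to\infty}\frac{\ord_\ell(\kappa_{X_n})}{p^{dn}}.
\]
\end{thm}

The implication (a)$\Rightarrow$(b) for $\ell=p$ is Kataoka's theorem, which we quote and do not reprove.
The case of an arbitrary compact $p$-adic Lie group is treated in Remark \ref{rem:Lie}.

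Table \ref{tab} summarizes the literature.
For $\ell=p$ and unramified coverings, \eqref{eq:Iw} is due to Gonet \cite{Gon} and McGown--Valli\`eres \cite{MV} when $d=1$, and to DuBose--Valli\`eres \cite{DV} and Kleine--M\"uller \cite{KlM1} for $\Z_p^d$.
Gambheera--Valli\`eres \cite{GV} handled ramified $\Z_p$-coverings.
Kundu--M\"uller \cite{KuM} handled ramified $\Z_p^d$-coverings up to $O(p^{(d-1)n})$, and Kataoka removed this error by means of the results of Monsky \cite{Mon} and Cuoco--Monsky \cite{CM}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cc}
 & $\ell=p$ & $\ell\neq p$\\ \hline
$\Z_p$, unramified & \cite{Gon}, \cite{MV} & \cite{LV}\\
$\Z_p^d$, unramified & \cite{DV}, \cite{KlM1} & \cite{LM} (up to $O(p^{(d-1)n})$), this paper\\
$\Z_p^d$, possibly ramified & \cite{GV} ($d=1$), \cite{Kat} & this paper\\
non-abelian & false (this paper) & false (this paper)
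\end{tabular}
\caption{The status of formula \eqref{eq:Iw}}
\label{tab}
\end{table}

Non-abelian $\Gamma$-coverings appear in \cite{KuM} and in the main conjecture of Kleine--M\"uller \cite{KlM2}, but we know of no earlier growth formula or counterexample for their complexities.
Two things might suggest that a formula exists.
First, Wan \cite[Section 5]{Wan} conjectured a polynomial formula for class numbers in all $p$-adic Lie towers of function fields.
Theorem \ref{thm:1} disproves the graph-theoretic analogue for every non-abelian $\Gamma$; it makes no claim about function fields.
Second, Perbet \cite{Per} showed that the coinvariants of a torsion Iwasawa module, taken modulo $p^n$, have length $\mu p^{dn}+O(np^{(d-1)n})$.
Our examples escape this estimate because their growth comes from few cyclic summands of very large order.

\subsection{The prime-to-$p$ part in abelian coverings}

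For $\ell\ne p$ we prove more than \eqref{eq:Iw}.
We write $X_U$ for the layer corresponding to an open subgroup $U\subset\Gamma$.

\begin{thm}\label{thm:2}
Let $\Gamma\simeq\Z_p^d$, let $\ell\ne p$, and let $X_\infty/X$ be a possibly ramified $\Gamma$-covering of connected graphs.
There are an integer $K\geq 0$, a finite set $\mathcal H$ of closed subgroups of $\Gamma$, and rational numbers $c_{k,H}$ such that
\[
\Z_\ell\otimes\Jac X_U\simeq\bigoplus_{k=1}^K(\Z/\ell^k\Z)^{r_k(U)},
\qquad
r_k(U)=\sum_{H\in\mathcal H}c_{k,H}\,[\Gamma:UH],
\]
for every open subgroup $U\subset\Gamma$.
In particular, \eqref{eq:Iw} holds with all $\lambda_i=0$.
\end{thm}

For unramified coverings, Lei--Valli\`eres \cite{LV} proved the last assertion when $d=1$.
For general $d$, Lei--M\"uller \cite[Theorem B]{LM} obtained $\mu p^{dn}+O(p^{(d-1)n})$, also for directed graphs.
Like these works, we rely on an idea of Sinnott \cite{Sin}.

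\subsection{Unramified coverings}

The counterexamples behind Theorem \ref{thm:1} are ramified.
In most cases \eqref{eq:Iw} fails without ramification as well.

\begin{thm}\label{thm:3}
Let $\Gamma$ be a non-abelian uniform pro-$p$ group of dimension $d$ and let $\ell$ be a prime.
\begin{itemize}
\item[(1)] Suppose that $\Gamma$ has a non-abelian solvable subgroup.
For any sequence of positive numbers $\varepsilon_n\to0$, there is an unramified $\Gamma$-covering of connected graphs such that
\[
\ord_\ell(\kappa_{X_n})=\mu p^{dn}+O(\varepsilon_np^{dn})
\]
holds for no real number $\mu$.
\item[(2)] If $\ell\ne p$, there is an unramified $\Gamma$-covering of connected graphs that does not satisfy \eqref{eq:Iw}.
\end{itemize}
In both cases the base graph has at most two vertices.
\end{thm}

Part (1) applies to $\Z_p\rtimes\Z_p$, to Heisenberg groups, and to uniform open subgroups of $\mathrm{SL}_k(\Z_p)$ and $\mathrm{GL}_k(\Z_p)$ for $k\ge2$.
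We do not settle the unramified problem when $\ell=p$ and all solvable subgroups of the non-abelian group $\Gamma$ are abelian, as happens for $\mathrm{SL}_1$ of a $p$-adic division algebra.

Finite quotients of the Heisenberg group were used by Boschheidgen \cite{Bos} and Kammeyer \cite{Kam} to show that Brown measures and Fuglede--Kadison determinants cannot always be approximated.
The determinant computations for (1) are non-archimedean relatives of those examples.

\subsection{Structure of this paper}

After preliminaries on algebra in Section \ref{sec:alg} and on graphs in Section \ref{sec:gr}, we prove Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} in Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3}.
Section \ref{sec:2} is independent of Section \ref{sec:1}.
Implied constants never depend on $n$.

\section{Preliminaries on algebra}\label{sec:alg}

\subsection{Uniform groups}

Put $\Gamma(i)=\Gamma^{p^i}$, $\Gamma_n=\Gamma/\Gamma(n)$ and $[g,h]=ghg^{-1}h^{-1}$.
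We use the following facts \cite[Proposition 1.16, Theorem 3.6, Lemma 4.10]{DDMS}.
\begin{itemize}
\item[(U1)] $\Gamma(i)$ consists of the $p^i$-th powers and is normal of index $p^{di}$. We have $[\Gamma(i),\Gamma(j)]\subset\Gamma(i+j+1)$.
\item[(U2)] $g\equiv h \bmod\Gamma(i)$ if and only if $g^p\equiv h^p\bmod\Gamma(i+1)$. The $p^i$-th power map induces an isomorphism $\F_p^d\simeq\Gamma/\Gamma(1)\to\Gamma(i)/\Gamma(i+1)$.
\end{itemize}
Hence roots in $\Gamma$ are unique and $\Gamma$ is torsion-free.
Also, if $g$ and $h$ do not commute, then neither do any nonzero integer powers of them.

Each $g\ne1$ is uniquely $g_0^{p^i}$ with $g_0\notin\Gamma(1)$.
We call $i$ the \emph{depth} of $g$, and the class $\ol g$ of $g_0$ in $\Gamma/\Gamma(1)$ its \emph{direction}.
For $n>i$, the image of $g$ in $\Gamma_n$ has order $p^{n-i}$.
We note two consequences.
\begin{itemize}
\item[(U3)] If $\ol g$ and $\ol h$ are linearly independent, then $\gen g\cap\gen h=1$ in $\Gamma_n$.
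Indeed, the subgroups of order $p$ are generated by $g_0^{p^{n-1}}$ and $h_0^{p^{n-1}}$.
\item[(U4)] If $H\simeq\Z_p^k$ is a closed subgroup, there is $n_H$ such that $H^{p^n}\subset H\cap\Gamma(n)\subset H^{p^{n-n_H}}$ for $n\ge n_H$.
Indeed, the depth is bounded on the compact set $H\setminus H^p$.
\end{itemize}

\begin{lem}\label{lem:comm}
Let $x,y\in\Gamma(m)$ and suppose $z=[x,y]\in\Gamma(r)$.
For all positive integers $i,j$ we have
\[
[x^i,y^j]\equiv z^{ij}\mod\Gamma(r+m+\ord_p(ij)).
\]
\end{lem}

\begin{proof}
The claim holds for $(1,1)$.
Assume it for $(i,j)$ and let $k$ be a prime.
Put $s=r+\ord_p(ij)$, so that $w=[x^i,y^j]$ lies in $\Gamma(s)$.
By (U1), $w$ commutes with $x$ and $y$ modulo $\Gamma(s+m+1)$.
Hence $[x^{ik},y^j]$ and $[x^i,y^{jk}]$ are congruent to $w^k$ modulo $\Gamma(s+m+1)$.
By (U2), $w^k\equiv z^{ijk}$ modulo $\Gamma(s+m+\ord_p(k))$.
As $\ord_p(k)\le1$, the claim follows for $(ik,j)$ and $(i,jk)$.
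\end{proof}

\subsection{A vanishing result in the regular representation}\label{ss:van}

Let $W$ be the space of $\Q$-valued functions on $\Gamma_n$, with the action $(g\phi)(\gamma)=\phi(\gamma g)$.
We omit $n$ from the notation and extend scalars when needed.
Let $\phi\mapsto\phi^*$ be the anti-involution of a group ring that inverts group elements.
It corresponds to taking adjoints on $W$.

Suppose that $\Gamma$ is non-abelian, and fix $m\ge1$.
Lifts of a basis of $\Gamma/\Gamma(1)$ generate $\Gamma$ topologically, so two of them do not commute.
Let $x,y$ be their $p^m$-th powers.
Then $z=[x,y]\ne1$, and $\ol x,\ol y$ are independent.
Exchanging $x$ and $y$ if necessary, we may assume that $\ol x$ and $\ol z$ are independent.

Let $r$ be the depth of $z$ and let $n\ge r+m$.
Let $P$ be the average of the elements of $\gen x\subset\Gamma_n$, and set
\[
N=p^{n-r},\qquad N_i=N/p^i,\qquad D=\dim PW=p^{(d-1)n+m},\qquad c=z^{N_m}\in\Gamma_n.
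\]
The element $c$ has order $p^m$.
It lies in $\Gamma(n-m)/\Gamma(n)$, so it commutes with $x$ and $y$ by (U1).
Thus $W=\bigoplus_{i=0}^mW_i$, where $W_i$ is the part on which the eigenvalues of $c$ have exact order $p^{m-i}$.
Each $W_i$ is stable under $x$ and $y$.

\begin{prop}\label{prop:van}
The following hold.
\begin{itemize}
\item[(1)] $\dim PW_0=(1-1/p)D$ and $\dim PW_m=p^{-m}D$.
\item[(2)] For $0\le i\le m$, the operators $y^{N_i}$ and $x$ commute on $W_i$. In particular, $y^N$ and $x$ commute on $W$.
\item[(3)] If $i<m$ and $j\in\Z_p\setminus N_i\Z_p$, then $Py^jP=0$ on $W_i$.
\end{itemize}
\end{prop}

\begin{proof}
(1) By (U3), $\gen c\times\gen x$ is a subgroup of $\Gamma_n$, so $PW$ is free over $\Q[\gen c]$.

(2) Lemma \ref{lem:comm} gives $[x,y^{N_i}]=z^{N_i}=c^{p^{m-i}}$ in $\Gamma_n$, and this element acts trivially on $W_i$.

(3) We may assume that $j$ is a positive integer.
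Choose a power $t$ of $p$ with $\ord_p(tj)=n-r-i-1$.
Since $i<m$, Lemma \ref{lem:comm} gives $x^ty^jx^{-t}=z^{tj}y^j$ in $\Gamma_n$.
Here $z^{tj}$ generates $\gen{c^{p^{m-i-1}}}$, so it commutes with $P$ and has no nonzero fixed vector in $W_i$.
As
\[
Py^jP=Px^ty^jx^{-t}P=z^{tj}Py^jP,
\]
the claim follows.
\end{proof}

\section{Preliminaries on graphs}\label{sec:gr}

We follow the conventions of \cite{GV} and \cite[Section 3]{Kat}.
Every edge of a graph $X$ gives two oriented edges $e$ and $\ol e$.
A $\Gamma$-covering of $X$ is specified by voltages $\alpha(e)\in\Gamma$ with $\alpha(\ol e)=\alpha(e)^{-1}$, and by closed inertia subgroups $I_v\subset\Gamma$ for $v\in V_X$.
It is unramified if all $I_v$ are trivial.

Let $I_{v,n}$ be the image of $I_v$ in $\Gamma_n$.
The vertices of $X_n$ are the pairs $(\gamma I_{v,n},v)$.
For each $\gamma\in\Gamma_n$ and each oriented edge $e\colon v\to w$, there is an oriented edge from $(\gamma I_{v,n},v)$ to $(\gamma\alpha(e)I_{w,n},w)$.

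Define a matrix $\cL$ over $\Z[\Gamma]$ by
\[
\cL_{vw}=\deg(v)\delta_{vw}-\sum_{e\colon v\to w}\alpha(e).
\]
A function on the vertices of $X_n$ is a family $(\phi_v)_v$ with $\phi_v\in W^{I_v}$.
Summing over the edges that leave a vertex shows that the Laplacian $L$ of $X_n$ is given by
\begin{equation}\label{eq:Lap}
(L\phi)_v=\sigma_v\sum_w\cL_{vw}\phi_w,\qquad \sigma_v=\sum_{h\in I_{v,n}}h.
\end{equation}
The same description applies to $X_U$ for any open normal subgroup $U$.

We use Kirchhoff's theorem for a connected graph $Y$ in three forms.
The number $\kappa_Y$ is the determinant of the Laplacian with the row and column of one vertex deleted.
It is also the product of the nonzero eigenvalues of the Laplacian divided by $\#V_Y$.
Finally, it is the order of $\Jac Y$, the torsion subgroup of the cokernel of the Laplacian on $\Z$-valued functions.

\section{Iwasawa-type asymptotic formula}\label{sec:1}

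In Theorem \ref{thm:1}, the implication (a)$\Rightarrow$(b) is \cite[Theorem 1.1]{Kat} for $\ell=p$, and it follows from Theorem \ref{thm:2} for $\ell\neq p$.
The implication (b)$\Rightarrow$(c) is clear.
It remains to prove the last assertion, which gives (c)$\Rightarrow$(a).

Let $\Gamma$ be non-abelian.
Choose $m$ with $p^{m-1}>20C$, and keep the notation of Subsection \ref{ss:van}.
Put $q=\ell^2$, and let $\val$ be the $\ell$-adic valuation on $\ol{\Q_\ell}$ with $\val(q)=1$.

\subsection{Construction of the covering}

Set
\[
k=m+2,\qquad a=\frac1{1-p^k}=1+p^k+p^{2k}+\cdots\in\Z_p.
\]
The graph $X$ has vertices $o,w_1,w_2,u_1,\dots,u_q$, with inertia groups
\[
I_o=\Gamma,\qquad I_{w_1}=I_{w_2}=x^{\Z_p},\qquad I_{u_j}=1.
\]
For each $j$ we insert the following edges:
\begin{itemize}
\item $q$ loops at $u_j$ with voltage $y$;
\item one edge $w_1\to u_j$ with voltage $1$;
\item one edge $u_j\to w_2$, with voltage $y^3$ if $j=1$ and voltage $y^a$ if $j\ge2$;
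\item $(q-1)^2-2$ edges $u_j\to o$ with voltage $1$.
\end{itemize}
The graph $X_n$ has a single vertex above $o$.
Every other vertex is within distance two of it, so $X_n$ is connected.

We have $\deg(w_1)=\deg(w_2)=q$ and
\[
\cL_{u_ju_j}=q^2+1-qy-qy^{-1}=(1-qy)(1-qy^{-1})=:A.
\]
The operator $A$ is congruent to $1$ modulo $\ell$, so $\val(\det A)=0$.
Delete the vertex above $o$ in \eqref{eq:Lap} and take the Schur complement of the blocks $A$.
We obtain
\[
\kappa_{X_n}=\det(A\mid W)^q\,\det\bigl(p^{n-m}PF\mid(PW)^2\bigr),
\]
where
\[
F=\begin{pmatrix}
q-qA^{-1}&-A^{-1}(y^3+(q-1)y^a)\\
-A^{-1}(y^{-3}+(q-1)y^{-a})&q-qA^{-1}
\end{pmatrix}.
\]
Put $\Delta_i=\det(PF\mid(PW_i)^2)\in\Q^\times$. Then
\begin{equation}\label{eq:sum}
\val(\kappa_{X_n})=\sum_{i=0}^m\val(\Delta_i)+O(nD).
\end{equation}

\subsection{Estimates for the determinants}

Let $s_i$ be the least absolute value of an integer congruent to $a$ modulo $N_i$.
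Then $s_i\le N_i/2$.
Since $a\notin\Z$, we have $s_i\ge5$ for $n\gg0$, which we assume from now on.

\begin{prop}\label{prop:good}
For $i<m$ we have $\val(\Delta_i)\ge s_i\dim PW_i$.
If $3s_i<N_i$, then also $\val(\Delta_i)\le2s_i\dim PW_i$.
\end{prop}

\begin{proof}
Write $s=s_i$.
In $\Z_\ell[\Gamma_n]$ we have
\[
(1-q^2)A^{-1}=\frac1{1-qy}+\frac{qy^{-1}}{1-qy^{-1}}=\sum_{j\in\Z}q^{|j|}y^j=:\Theta.
\]
Therefore
\[
(q^2-1)F=\begin{pmatrix}
q(q^2-1+\Theta)&\Theta(y^3+(q-1)y^a)\\
\Theta(y^{-3}+(q-1)y^{-a})&q(q^2-1+\Theta)
\end{pmatrix}.
\]
By Proposition \ref{prop:van}(3), only the powers of $y$ with exponent in $N_i\Z_p$ contribute to $PF$ on $(PW_i)^2$.
By Proposition \ref{prop:van}(2), $PW_i$ has a basis of eigenvectors of $y^{N_i}$ over $\ol{\Q_\ell}$.
Hence $(q^2-1)PF$ is a direct sum of $\dim PW_i$ matrices of size two.

Collecting the terms with the smallest $|j|$, we see that each of these matrices is congruent modulo $q^{N_i-s}$ to
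\[
\begin{pmatrix}
q^3&q^3+(q-1)q^s\eta\\
q^3+(q-1)q^s\eta^{-1}&q^3
\end{pmatrix}
\]
for some root of unity $\eta$.
Its determinant $\delta$ thus satisfies
\[
\delta\equiv-(q-1)q^s\bigl(q^3(\eta+\eta^{-1})+(q-1)q^s\bigr)\mod q^{N_i-s}.
\]
Since $N_i-s\ge s$, we get $\val(\delta)\ge s$.

For a root of unity $\theta\ne1$ we have $\val(1-\theta)\le1$.
So $\eta+\eta^{-1}$ is either zero or has valuation at most $1$.
The right side of the congruence accordingly has valuation $2s$, or at most $s+4$, which is less than $2s$.
If $3s<N_i$, then $2s<N_i-s$, and we conclude that $\val(\delta)\le2s$.
\end{proof}

We cannot compute $\Delta_m$, but its archimedean size bounds its valuation well enough.

\begin{prop}\label{prop:bad}
We have $-O(nD)\le\val(\Delta_m)\le4p^{-m}DN+O(nD)$.
\end{prop}

\begin{proof}
Put $E=(1-q^Ny^N)(1-q^Ny^{-N})$.
Then $EA^{-1}\in\Z[\gen y]$, and $E$ commutes with $P$ by Proposition \ref{prop:van}(2).
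So $p^{n-m}PEF$ preserves the lattice of $\Z$-valued functions in $(PW_m)^2$.
Its determinant there is a nonzero integer $\delta$.
Since $E\equiv1\bmod\ell$, we have $\val(\delta)=\val(\Delta_m)+O(nD)$.

Over $\mathbb R$, the operator $A^{-1}$ has norm at most $(q-1)^{-2}$, so $F$ has bounded norm.
The norm of $E$ is at most $(1+q^N)^2$.
By Proposition \ref{prop:van}(1),
\[
0\le\val(\delta)\le\log_q|\delta|\le2p^{-m}D\,(2N+O(n)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Note that $DN=p^{m-r}p^{dn}$ and $nD=o(DN)$.

Suppose first that $n-r\equiv0\bmod k$.
Then $a$ is congruent modulo $N$ to the integer $s=(N-1)/(p^k-1)$.
Since $3p^{m-1}<p^k-1$, we have $3s<N_i$, and hence $s_i=s$, for all $i<m$.
By Proposition \ref{prop:good},
\[
\sum_{i<m}\val(\Delta_i)\le2sD\le p^{-m}DN.
\]
Together with \eqref{eq:sum} and Proposition \ref{prop:bad}, this gives
\[
\liminf_{n\to\infty}\frac{\val(\kappa_{X_n})}{DN}\le5p^{-m}.
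\]

Suppose next that $n-r\equiv1\bmod k$.
Then $a$ is congruent modulo $N$ to $1+p^k+\dots+N/p$, which lies between $N/p$ and $4N/(3p)$.
Thus $s_0\ge N/(2p)$, and
\[
\val(\Delta_0)\ge(1-1/p)D\,\frac{N}{2p}\geq\frac{DN}{4p}.
\]
The other terms in \eqref{eq:sum} are at least $-O(nD)$, so
\[
\limsup_{n\to\infty}\frac{\val(\kappa_{X_n})}{DN}\ge\frac1{4p}>5Cp^{-m}.
\]
This proves Theorem \ref{thm:1}.\qed

\begin{rem}
Since $a$ is rational, all voltages in this example are integer powers of the single element $y^a$.
Since $A$ is invertible over $\Z_\ell$, the $\ell$-part of $\Jac X_n$ is generated by $2D=O(p^{(d-1)n})$ elements.
\end{rem}

\begin{rem}\label{rem:Lie}
Let $G$ be a compact $p$-adic Lie group of positive dimension with an open normal uniform subgroup $\Gamma$.
Define the layers of a $G$-covering by the subgroups $\Gamma^{p^n}$.
Then \eqref{eq:Iw} holds for all $G$-coverings of connected graphs if and only if the Lie algebra of $G$ is abelian.
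Indeed, a $G$-covering is a $\Gamma$-covering of its zeroth layer.
Conversely, taking $I_o=G$ in our construction raises $\kappa_{X_n}$ to the power $[G:\Gamma]$.
\end{rem}

\section{The prime-to-$p$ part in abelian coverings}\label{sec:2}

In this section $\Gamma\simeq\Z_p^d$ and $\ell\ne p$.
Let $\cO$ be the ring obtained from $\Z_\ell$ by adjoining all roots of unity of $p$-power order.
It is a discrete valuation ring with uniformizer $\ell$.
Characters of $\Gamma$ are of finite order and take values in $\cO^\times$.

\subsection{Types of characters}

Let $\cO_0$ be obtained from $\Z_\ell$ by adjoining a primitive $2p$-th root of unity.
Let $\Omega$ be its group of roots of unity of $p$-power order, and write $\#\Omega=p^b$.
Choose a finite set $S\subset\Gamma$ that contains
\begin{itemize}
\item topological generators of every $I_v$, and
\item $\gamma'\gamma^{-1}$ whenever $\gamma$ and $\gamma'$ lie in the support of the same minor of $\cL$.
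\end{itemize}
The \emph{type} of a character $\chi$ is the set of pairs $(\delta,\zeta)\in S\times\Omega$ with $\chi(\delta)=\zeta$.
There are finitely many types.

\begin{lem}\label{lem:type}
The set $V^\chi=\{v\in V_X\mid\chi(I_v)=1\}$ depends only on the type of $\chi$.
So does $\ord_\ell(\chi(f))\in\Z\cup\{\infty\}$ for each minor $f$ of $\cL$.
\end{lem}

\begin{proof}
The first claim is clear.
Let $Q$ be the order of the residue field of $\cO_0$.
Then $\ord_p(Q-1)=b\ge1$, and $b\ge2$ if $p=2$.
So $Q$ has order $p^{j-b}$ modulo $p^j$ for $j\ge b$.
If $\zeta$ has order $p^j$, the elements $\zeta^i$ with $0\le i<p^{j-b}$ are therefore linearly independent modulo $\ell$ over $\cO_0/\ell$.
They represent the cosets of $\Omega$ in $\gen\zeta$.
Consequently
\[
\ord_\ell\Bigl(\sum_i\beta_i\zeta_i\Bigr)=\min_i\ord_\ell(\beta_i)
\]
whenever $\beta_i\in\cO_0$ and the $\zeta_i$ are roots of unity of $p$-power order that are distinct modulo $\Omega$.

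Write $f=\sum f_\gamma\gamma$.
Partition its support into classes $B_i$ according to the value of $\chi$ modulo $\Omega$, and pick $\gamma_i\in B_i$.
Then
\[
\chi(f)=\sum_i\beta_i\chi(\gamma_i),\qquad
\beta_i=\sum_{\gamma\in B_i}f_\gamma\,\chi(\gamma\gamma_i^{-1})\in\cO_0.
\]
The type of $\chi$ determines both the partition and the $\beta_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Let $U$ be an open subgroup.
As $[\Gamma:U]$ is a unit in $\cO$, the module of $\cO$-valued functions on the vertices of $X_U$ is the direct sum of its $\chi$-parts, where $\chi$ runs over the characters of $\Gamma/U$.
The $\chi$-part is $\cO^{V^\chi}$.
By \eqref{eq:Lap}, the Laplacian acts on it as $(\chi(\cL_{vw}))_{v,w\in V^\chi}$, up to multiplying the rows by powers of $p$.

Let $J_\chi$ be the torsion submodule of the cokernel of this matrix.
It does not depend on $U$, and
\[
\cO\otimes\Jac X_U\simeq\bigoplus_\chi J_\chi.
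\]
The elementary divisors of a matrix over $\cO$ are determined by the valuations of its minors.
By Lemma \ref{lem:type}, the isomorphism class of $J_\chi$ thus depends only on the type of $\chi$.
In particular, one power $\ell^K$ kills all $J_\chi$.

The multiplicity of $\cO/\ell^k$ in $J_\chi$ is a function of the type.
It is therefore a finite $\Z$-linear combination of products of the indicator functions of the conditions $\chi(\delta)=\zeta$.
Each nonzero product is the indicator function of a condition $\chi|_H=\psi$, where $H$ is a closed subgroup and $\psi$ is a character of $H$ of finite order.

It remains to count the characters of $\Gamma/U$ with $\chi|_H=\psi$.
If $\psi$ is trivial, there are $[\Gamma:UH]$ of them.
Otherwise put $H'=\Ker\psi$, and let $H''/H'$ be the subgroup of order $p$ of the cyclic group $H/H'$.
Exactly $[\Gamma:UH']-[\Gamma:UH'']$ characters of $\Gamma/U$ restrict to a faithful character of $H/H'$.
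The maps $\chi\mapsto\chi^t$ with $p\nmid t$ show that every faithful character occurs equally often.
So the count is
\[
\frac{[\Gamma:UH']-[\Gamma:UH'']}{(1-1/p)[H:H']}.
\]
This proves the formula for $r_k(U)$.

Finally, for $n\gg0$ we have
\[
[\Gamma:\Gamma^{p^n}H]=\#(\Gamma/H)_{\mathrm{tors}}\cdot p^{n\rank(\Gamma/H)}.
\]
Hence $\ord_\ell(\kappa_{X_n})$ is eventually a polynomial in $p^n$ of degree at most $d$.\qed

\section{Unramified coverings}\label{sec:3}

In this section $q$ is a sufficiently large even multiple of $\ell$, and $\val$ is normalized by $\val(q)=1$.
As before, $\val(1-\theta)\le1$ for every root of unity $\theta\ne1$.

\subsection{From group ring elements to graphs}

For $R\in\Z[\Gamma]$, let $\|R\|$ be the sum of the absolute values of its coefficients, and let $\aug(R)$ be the sum of its coefficients.
We call $M\in\Z[\Gamma]$ \emph{dominant} if $\aug(M)$ is even and
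\[
M=\pm Q\gamma+R,\qquad\gamma\in\Gamma,\quad Q\ge4d+2,\quad\|R\|\le Q/4.
\]
In that case $\det(M\mid W)$ is a nonzero integer for every $n$.

\begin{lem}\label{lem:real}
Let $M$ be dominant.
There are a bouquet $X$, a graph $X'$ with two vertices, and unramified $\Gamma$-coverings of connected graphs over them such that, for all $n$,
\[
2\kappa_{X'_n}=\kappa_{X_n}\det(M\mid W)^2.
\]
\end{lem}

\begin{proof}
Write $MM^*=h-A_++A_-$, where $h\in\Z$ and the elements $A_\pm$ have non-negative coefficients and disjoint supports not containing $1$.
Since $\Gamma$ is torsion-free, $A_+$ and $A_-$ are sums of elements of the form $g+g^{-1}$.

As $\|MM^*-Q^2\|\le9Q^2/16$, the integer $h-\aug(A_++A_-)$ is at least $7Q^2/16\ge4d+2$.
It is even, being congruent to $\aug(M)^2$ modulo $2$.
Write it as $4d+2s$ with $s\ge1$.
Let $g_1,\dots,g_d$ be topological generators of $\Gamma$, and put
\[
S=\sum_i(g_i+g_i^{-1}),\qquad A=h-s-A_+-S,\qquad B=-(A_-+S+s).
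\]
Then $A-B=MM^*$ and $\aug(A+B)=0$.

Let $X$ be the bouquet whose oriented loops have voltage sum $A_++A_-+2S$.
Let $X'$ have two vertices.
The oriented loops at each vertex have voltage sum $A_++S$, and the edges from the first vertex to the second have voltage sum $-B$.
All layers are connected, and the matrices $\cL$ of $X$ and $X'$ are
\[
A+B\qquad\text{and}\qquad\begin{pmatrix}A&B\\B&A\end{pmatrix}.
\]
The eigenvalues of the latter on $W^2$ are those of $A+B$ together with those of $A-B$.
Since $X'_n$ has twice as many vertices as $X_n$, Kirchhoff's theorem gives the claim.
\end{proof}

We shall use families of dominant elements $M_a$, indexed by $a\in\Z_p$, for which
\[
e_n(a):=\val\bigl(\det(M_a\mid W)\bigr)
\]
depends only on $a$ modulo $p^n$.
By Lemma \ref{lem:real}, it suffices to find $a$ for which $e_n(a)$ violates the formula in question.
At least one of the two coverings then violates it too.

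\subsection{Proof of Theorem \ref{thm:3}(1)}

For $x,y\in\Gamma$, consider the dominant element
\[
M_a=(1-qy)(x-1)-q^2y^{-a}.
\]

\begin{prop}\label{prop:solv}
If $\Gamma$ has a non-abelian solvable subgroup, then $x$ and $y$ can be chosen so that
\begin{itemize}
\item[(i)] $e_n(a)=O(n^2p^{(d-1)n})$ for each integer $a>0$, and
\item[(ii)] $\liminf_{n}p^{-dn}e_n(a)>0$ for each integer $a<0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma$ be the last non-abelian term in the derived series of the given subgroup.
If $[\Sigma,\Sigma]$ is not central in $\Sigma$, let $H$ be its closure.
Otherwise let $H$ be the closed subgroup generated by $[\Sigma,\Sigma]$ and one non-central element of $\Sigma$.
Then $H$ is abelian and normalized by $\Sigma$, and some $g\in\Sigma$ and $h\in H$ do not commute.

In each of the two cases below, we decompose $W\otimes\ol{\Q_\ell}$ into irreducible representations $\rho$ of a subgroup of $\Gamma_n$ containing $x$ and $y$.
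We call these the constituents and count them with multiplicity.
For an integer $a$ we have
\[
M_a=(1-qy)(x-1-\phi),\qquad\phi=\phi(y)=\sum_{t\ge-a}q^{t+a+2}y^t.
\]
So $e_n(a)$ is the sum of the non-negative numbers $e(\rho)=\val(\det\rho(x-1-\phi))$.

Consider a sum of isotypic components that is defined over $\Q$ and has dimension $\delta$.
On it, $\det M_a$ is a nonzero integer of absolute value at most $\|M_a\|^\delta$.
Its contribution to $e_n(a)$ is therefore $O(\delta)$.
We call this the trivial bound.

\medskip\noindent
\emph{Case I: $g^thg^{-t}\in h^{\Z_p}$ for some $t\ge1$.}
Let $y$ be the root of $h$ of depth $0$.
For a suitable power $x$ of $g^t$, we have $xyx^{-1}=y^u$ with $2\le f:=\ord_p(u-1)<\infty$.
Replace $x$ by an element of maximal depth in the compact set $xy^{\Z_p}$, which does not contain $1$.
Then $\ol x$ and $\ol y$ are independent, since otherwise multiplication by a power of $y$ would increase the depth.

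Let $\rho$ be a constituent for $\gen{x,y}$, and let $\zeta$ be an eigenvalue of $\rho(y)$.
The orbit of $\zeta$ under $\zeta\mapsto\zeta^u$ is $\{\zeta\eta\mid\eta^N=1\}$, where $N$ is the order of $\zeta^{p^f}$.
Thus $\dim\rho=N$, the element $x$ permutes the eigenlines of $y$ cyclically, and $\rho(x^N)$ is a root of unity $\xi$.
Hence
\[
\det\rho(x-1-\phi)=\pm(\xi-\Pi),\qquad\Pi=\prod_{\eta^N=1}(1+\phi(\zeta\eta)).
\]
Since $\Pi\equiv1\bmod q^2$, we have $\val(\Pi-1)=\val(\log\Pi)$.
Expanding the logarithm gives
\[
\log\Pi=N\sum_{\substack{j\ge1,\ i\ge0\\ N\mid i-aj}}\frac{(-1)^{j-1}}j\binom{i+j-1}{i}q^{2j+i}\zeta^{i-aj}.
\]
Each summand has valuation at least $i+j$, and $i+j\geq N/|a|$ if $i\ne aj$.

Let $a>0$ and $N>a(a+2)$.
The summand with $(j,i)=(1,a)$ is $q^{a+2}$, and all other summands have larger valuation.
So $\val(\Pi-1)=\val(N)+a+2$.
If $\xi\ne1$, then $\val(\xi-1)\le1$, so in all cases $e(\rho)=O(n)$.

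The constituents of dimension $N$ lie in $\Ker(y^{Np^f}-1)$, which has dimension at most $Np^fp^{(d-1)n}$.
Hence there are $O(np^{(d-1)n})$ constituents in all.
Those with $N\le a(a+2)$ contribute $O(p^{(d-1)n})$ by the trivial bound.
This proves (i).

Let $a<0$.
Then $i\ne aj$ always, so $e(\rho)\ge N/|a|$ whenever $\xi=1$.
The space $W^x$ of $x$-fixed vectors has dimension at least $p^{(d-1)n}$.
By (U3), a proportion $1-1/p$ of this dimension comes from constituents on which $y^{p^{n-1}}$ acts non-trivially, that is, with $N=p^{n-f}$.
A constituent contains at most one line of $x$-fixed vectors, and it contains one only if $\xi=1$.
Therefore $e_n(a)\ge(1-1/p)p^{dn-f}/|a|$ for $n>f$, which proves (ii).

\medskip\noindent
\emph{Case II: there is no such $t$.}
Write $H\simeq\Z_p^k$ additively and put $x=h$.
Let $y$ be a positive power of $g$ such that the automorphism $T\colon h'\mapsto y^{-1}h'y$ of $H$ is congruent to $1$ modulo $p^2$.
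For $t\ge1$, the elements $x$ and $T^tx$ are linearly independent.
Indeed, they have the same depth, so a dependence would put us in Case I.

Let $H_n$ be the image of $H$ in $\Gamma_n$, and let $\rho$ be a constituent for $H_n\gen y$.
Choose a vector $b_0$ on which $H_n$ acts by a character $\chi$, and let $N\le p^n$ be the length of the $T$-orbit of $\chi$.
We may take $b_0$ to be an eigenvector of $y^N$.
Then the vectors $b_j=y^jb_0$ with $0\le j<N$ form a basis of $\rho$, and
\[
(x-1)b_j=d_jb_j,\qquad d_j=\chi(T^jx)-1.
\]
Put $Z=\{j\in\Z/N\Z\mid d_j=0\}$.
For $j\notin Z$ we have $\val(d_j)\le1$.

Expand $\det\rho(x-1-\phi)$ into a convergent sum.
A nonzero term is given by a set $J$ with $Z\subset J\subset\Z/N\Z$, together with integers $t_j\ge-a$ for $j\in J$ such that $j\mapsto j+t_j$ permutes $J$.
Up to a root of unity, the term equals
\[
\prod_{j\notin J}d_j\prod_{j\in J}q^{t_j+a+2}.
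\]
Note that $\sum_{j\in J} t_j=wN$ for an integer $w$.

Let $a>0$.
Call $\rho$ exceptional if $d_j=d_{j+t}=0$ for some $j$ and some $1\le t\le a(a+1)$.
Such a $\rho$ contains a nonzero vector fixed by $x$ and $T^tx$.
By (U4), there are $O(p^{(d-2)n})$ exceptional constituents.
They contribute $O(p^{(d-1)n})$ by the trivial bound.

Suppose that $\rho$ is not exceptional, so that $a(a+1)\#Z<N$.
The term with $J=Z$ and all $t_j=0$ has valuation
\[
e_0=\sum_{j\notin Z}\val(d_j)+(a+2)\#Z.
\]
Any other term has valuation at least $e_0+(a+1)\#(J\setminus Z)+wN$.
We claim that this exceeds $e_0$.
\begin{itemize}
\item The claim is clear if $w>0$, and also if $w=0$ and $J\ne Z$.
\item The case $w=0$ and $J=Z$ does not occur. Indeed, some $t_j$ would lie in $[-a,-1]$, and then $\rho$ would be exceptional.
\item If $w<0$, then $a\#J\ge|w|N>a(a+1)\#Z$, so $\#(J\setminus Z)>a\#Z$. Hence $(a+1)\#(J\setminus Z)>a\#J\ge|w|N$.
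\end{itemize}
Thus $e(\rho)=e_0$.
If $x$ has order $p^i$ in $\Gamma_n$, the product of the nonzero eigenvalues of $x-1$ on $W$ is $\pm p^{\,i\dim W^x}$.
Since $\dim W^x=O(p^{(d-1)n})$, the numbers $e_0$ add up to $O(np^{(d-1)n})$.
This proves (i).

Let $a<0$.
Then $t_j\ge|a|$, so $t_j+a+2\ge t_j/|a|$.
If $Z\ne\emptyset$, every nonzero term has $w\ge1$, and hence $e(\rho)\ge N/|a|$.
It follows that $|a|p^{-dn}e_n(a)$ is at least the proportion of characters $\chi$ of $H_n$ such that $\chi(T^jx)=1$ for some $j$.

We bound this proportion from below.
As $x$ is not an eigenvector of $T$, it is not an eigenvector of $\log T$.
So there is $\lambda_0\in\Hom(H,\Z_p)$ with $\lambda_0(x)=0$ and $\lambda_0((\log T)x)\ne0$.
The analytic function $j\mapsto\lambda_0(T^jx)$ on $\Z_p$ has a simple zero at $0$.
By Hensel's lemma, $j\mapsto\lambda(T^jx)$ has a zero for every $\lambda$ in a neighborhood of $\lambda_0$.

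Let $\zeta$ be a root of unity of order $p^{n-n_H}$.
By (U4), the maps $h'\mapsto\zeta^{\lambda(h')}$ for these $\lambda$ are characters of $H_n$, and their number is at least a positive constant times $p^{kn}$.
Since $\#H_n\le p^{kn}$, this proves (ii).
\end{proof}

We now deduce Theorem \ref{thm:3}(1).
Enlarging $\varepsilon_n$, we may assume that $\varepsilon_n\ge p^{-n}$.
Every residue class in $\Z_p$ contains both positive and negative integers, and $e_n(a)$ depends only on $a$ modulo $p^n$.
Applying (i) and (ii) alternately, we can therefore choose nested residue classes whose common point $a$ satisfies
\[
\liminf_{n\to\infty}p^{-dn}e_n(a)=0
\qquad\text{and}\qquad
e_n(a)\ge\varepsilon_n^{1/2}p^{dn}\ \text{ for infinitely many }n.
\]
If $e_n(a)=\mu p^{dn}+O(\varepsilon_np^{dn})$, then the first property forces $\mu=0$, and the second gives a contradiction.
Lemma \ref{lem:real} completes the proof.\qed

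\subsection{Proof of Theorem \ref{thm:3}(2)}

Let $\ell\ne p$.
We use the notation of Subsection \ref{ss:van} with $m=1$, so that $W=W_0\oplus W_1$.
Put
\[
s=1+\ell p^r,\qquad\psi(Y)=1+Y+\dots+Y^{s-1},\qquad u=\psi(y)y^a,
\]
and consider the dominant element
\[
M_a=q^2-(x-1)u(x-1)u^*.
\]
Since $s$ is prime to $\ell p$, the value of $\psi$ at any root of unity of $p$-power order is an $\ell$-adic unit.
Hence $u$ and $\psi(y^N)$ are units of $\Z_\ell[\Gamma_n]$.
The projections onto $PW$ and onto the $W_i$ are also defined over $\Z_\ell$, and we work with $\Z_\ell$-valued functions throughout.

\begin{lem}\label{lem:sect}
Suppose that $N\equiv1\bmod s$, and let $a$ be an integer with $0\le a<N$.
On $PW_0$, the operator $Pu^{-1}P$ is divisible by $\ell$ if $a\equiv1\bmod s$, and it is invertible otherwise.
\end{lem}

\begin{proof}
Consider
\[
R(Y)=\frac{\psi(Y^N)}{\psi(Y)}=\frac1{1-Y^N}\sum_{i=0}^{N-1}(Y^{si}-Y^{si+1}).
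\]
Every class modulo $N$ contains exactly one exponent $si$ and exactly one exponent $si+1$, so $R$ is a polynomial.
Let $j_0$ and $j_1$ be these exponents for the class of $a$.
They lie in $[0,sN)$, and $j_1\equiv j_0+N\bmod sN$.
The part of $R$ with exponents congruent to $a$ modulo $N$ is
\[
R_a=\frac{Y^{j_0}-Y^{j_1}}{1-Y^N}.
\]
By Proposition \ref{prop:van}, we have $Pu^{-1}P=y^{-a}R_a(y)\psi(y^N)^{-1}$ on $PW_0$.

If $a\not\equiv1\bmod s$, then $j_1\ge N$.
So $j_1=j_0+N$ and $R_a=Y^{j_0}$.
If $a\equiv1\bmod s$, then $j_1=a$ and $j_0=a+(s-1)N$, so
\[
R_a=-Y^a(1+Y^N+\dots+Y^{(s-2)N}).
\]
Since $s-1=\ell p^r$ and $y^{Np^r}=1$ in $\Gamma_n$, the element $R_a(y)$ is then divisible by $\ell$.
\end{proof}

On $W_0$, the determinant of $M_a$ agrees up to a unit with the determinant of
\[
\begin{pmatrix}x-1&q(u^*)^{-1}\\qu^{-1}&x-1\end{pmatrix}.
\]
Because $\ell\ne p$, the operator $x-1$ is invertible over $\Z_\ell$ on $(1-P)W_0$.
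The Schur complement on $(PW_0)^2$ is congruent modulo $q^2$ to
\[
q\begin{pmatrix}0&(Pu^{-1}P)^*\\Pu^{-1}P&0\end{pmatrix}.
\]
Under the hypotheses of Lemma \ref{lem:sect}, the number $\val(\det(M_a\mid W_0))$ therefore equals $2\dim PW_0$ if $a\not\equiv1\bmod s$, and it is strictly larger if $a\equiv1\bmod s$.
On $W_1$, the elements $M_a$ and $M_{a+N/p}$ act in the same way, since $y^{N/p}$ commutes with $x$ there by Proposition \ref{prop:van}(2).

Given a residue class in $\Z_p$, choose an integer $a\ge0$ in it with $a\equiv1\bmod s$.
There are arbitrarily large $n$ with $N\equiv1\bmod s$.
For large such $n$, the integer $a'=a+N/p$ lies in the same residue class, is less than $N$, and satisfies $a'\not\equiv1\bmod s$.
Hence $e_n(a)\ne e_n(a')$.

Now enumerate the countably many pairs $(E,n_0)$, where $E(n)$ is an expression as on the right side of \eqref{eq:Iw} and $n_0\geq 0$.
For each pair in turn, the previous paragraph lets us shrink the current residue class so that $e_n\ne E(n)$ on it for some $n\ge n_0$.
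For a point $a$ common to all these classes, $e_n(a)$ satisfies no formula of the shape \eqref{eq:Iw}.
Lemma \ref{lem:real} completes the proof.\qed

\end{document}
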